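\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mifs}{M^{\infty,1}_{1\otimes v_s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
Cordero, Gr\"ochenig, Nicola and Rodino proved that a quadratic Hamiltonian with a perturbation in a weighted Sj\"ostrand class generates a group of generalized metaplectic operators. We give a short proof of their theorem in full generality. Along the classical flow, the modulus of the short-time Fourier transform of a solution satisfies a scalar convolution inequality, and Gronwall's lemma bounds it pointwise by an explicit convolution exponential. The decay of the matrix of the propagator, the metaplectic factorization and the boundedness on modulation spaces all follow from this one bound. No composition of pseudodifferential operators and no Dyson--Phillips expansion is needed.
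\end{abstract}

\title[A Comparison Principle for Schr\"odinger Propagators]{A Comparison Principle for Schr\"odinger Propagators with a Potential in the Sj\"ostrand Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The evolution generated by a quadratic Hamiltonian carries wave packets along the classical trajectories. Cordero, Gr\"ochenig, Nicola and Rodino \cite{CGNR} showed that this remains true, in a precise quantitative form, after a bounded perturbation whose symbol need not be differentiable. The purpose of this note is to derive their theorem from a single scalar inequality.

For $z=(x,\eta)\in\rdd$ we use the symmetric time-frequency shift
\[
\rho(z)f(\tau)=e^{2\pi i\eta(\tau-x/2)}f(\tau-x),\qquad \tau\in\rd,
\]
and we write $g_z=\rho(z)g$. The shift used in \cite{CGNR} differs from $\rho(z)$ by a factor of modulus one, which affects none of the statements. Decay is measured with the weights $v_s(z)=(1+|z|)^s$ and the norms $\|F\|_{L^1_{v_s}}=\|Fv_s\|_1$.

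\begin{definition}[\cite{CGNR}]\label{def}
Let $\A\in Sp(d,\R)$, $s\ge0$ and $0\ne g\in\cS(\rd)$. An operator $T:\cS(\rd)\to\cS'(\rd)$ is a \emph{generalized metaplectic operator} of class $FIO(\A,v_s)$ if, for some $K\in L^1_{v_s}(\rdd)$,
\[
|\la Tg_z,g_w\ra|\le K(w-\A z),\qquad w,z\in\rdd .
\]
\end{definition}

Let $a(z)=\frac12 z\cdot Qz$, with $Q$ a real symmetric $2d\times2d$ matrix. The classical flow that corresponds to $e^{ita^w}$ in our normalization is
\begin{equation}\label{flow}
\A_t=e^{tJQ/2\pi}\in Sp(d,\R),\qquad J=\begin{pmatrix}0&-I_d\\ I_d&0\end{pmatrix}.
\end{equation}
The following statement comprises Theorem~1.5, Theorem~4.1 and Corollary~4.2 of \cite{CGNR}. The function spaces and the metaplectic operator $\mu(\A_t)$ are recalled in Section~2.

\begin{theorem}\label{main}
Let $s\ge0$, let $\sigma\in\mifs(\rdd)$ be a possibly complex-valued symbol, and let $H=a^w+\sigma^w$. For every $t\in\R$ the following hold.

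(i) $e^{itH}\in FIO(\A_t,v_s)$, for every choice of the window $g$.

(ii) $e^{itH}=\mu(\A_t)\,b_t^w$ for some $b_t\in\mifs(\rdd)$.

(iii) $e^{itH}$ extends to a bounded operator from $M^p_m(\rd)$ to $M^p_{m\circ\A_t^{-1}}(\rd)$, for $1\le p\le\infty$ and every $v_s$-moderate weight $m$. In particular it preserves $M^p_m(\rd)$ if $m\circ\A_t\asymp m$, as is the case for $m=v_s$.
\end{theorem}

The idea is to test a solution $u(t)$ against a packet of \emph{fixed} shape whose center follows the classical flow. The unbounded terms then cancel, and $F_t(w)=|\la u(t),g_{\A_tw}\ra|$ satisfies
\[
F_t\le F_0+\int_0^t(h\circ\A_r)*F_r\,dr
\]
with one function $h\in L^1_{v_s}$ that does not depend on time. Convolution is commutative, so the corresponding equation is solved by an ordinary exponential. Convolution with $h\circ\A_r$ also preserves positivity, so this solution majorizes $F_t$.

\begin{remark}\rm
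(i) The proof in \cite{CGNR}, which generalizes a theorem of Weinstein \cite{Wein}, passes to the interaction picture and estimates the Dyson--Phillips series term by term. The same scheme appears in \cite{dG15,Tra}. For multiplicative potentials, Nicola and Trapasso \cite{NT} obtain uniform bounds for the Trotter approximants instead. These arguments rest on Sj\"ostrand's algebra property \cite{Sj,Gro06}, on the symplectic covariance of the Weyl calculus, and on locally uniform bounds for the action of $\A_t$ on the symbol class. We use none of these three results. The calculus of the classes $FIO(\A,v_s)$ developed in \cite[Section~3]{CGNR} is not needed either.

(ii) Packets of fixed shape go back at least to Heller \cite{Hel}. Estimating a phase-space transform along the Hamilton flow is the method of Koch and Tataru \cite{KT,Tat} and of Marzuola, Metcalfe and Tataru \cite{MMT}, who obtain pointwise kernel bounds for symbols with many derivatives. Kato, Kobayashi and Ito \cite{KKI} combine such a transport equation with Gronwall's lemma in the $M^p$-norm, for smooth potentials and a window that evolves in time.

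(iii) The work closest to ours is that of Cordero, Nicola and Rodino \cite{CNR}. They build a parametrix from packets of fixed shape, for Hamiltonians with derivatives in the Sj\"ostrand class, and prove $M^p$-bounds. Lemma~\ref{packet} below is the quadratic case of their computation. A bound on $M^1$, however, controls only $\sup_z\int|\la e^{itH}g_z,g_{\A_t(z+y)}\ra|\,dy$, whereas Definition~\ref{def} requires the supremum \emph{inside} the integral. The point of this note is that a pointwise comparison with a convolution exponential supplies this stronger estimate, and with it the whole theorem.
\end{remark}

Section~2 fixes the definitions and proves the one fact about the Sj\"ostrand class that we need. Section~3 contains the pointwise estimate, and Section~4 deduces Theorem~\ref{main}.

\medskip
\textbf{Notation.} The bracket $\la\cdot,\cdot\ra$ is the inner product of $L^2$, conjugate-linear in the second entry, or its extension to $\cS'\times\cS$. We set $\check F(z)=F(-z)$, and $A\asymp B$ means that $A/B$ lies between two positive constants.

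\section{Preliminaries}

From now on $g\in\cS(\rd)$ is an arbitrary window, normalized by $\|g\|_2=1$.

\subsection{The short-time Fourier transform and modulation spaces}
The material of this subsection is in \cite[Chapters 3 and 11]{book}. Put $V_gf(z)=\la f,g_z\ra$. The map $V_g$ is continuous from $\cS(\rd)$ to $\cS(\rdd)$, and
\begin{equation}\label{inv}
f=\int_{\rdd}V_gf(y)\,g_y\,dy,\qquad
\la f,\varphi\ra=\int_{\rdd}V_gf(y)\overline{V_g\varphi(y)}\,dy
\end{equation}
for $f,\varphi\in L^2$. The first integral converges weakly in $L^2$, and in $\cS$ if $f\in\cS$. Since shifts compose up to a phase,
\begin{equation}\label{cov}
|\la g_z,\rho(w)\gamma\ra|=|V_\gamma g(w-z)|,\qquad\gamma\in\cS(\rd).
\end{equation}

A positive measurable weight $m$ is $v_s$-moderate if $m(z+w)\le Cv_s(z)m(w)$. Then $1/m\le C'v_s$, and Young's inequality gives $L^1_{v_s}*L^p_m\subset L^p_m$. The space $M^p_m(\rd)$ and the weighted Sj\"ostrand class $\mifs(\rdd)$ consist of the tempered distributions for which the norms
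\[
\|f\|_{M^p_m}=\|mV_gf\|_p,\qquad
\|\sigma\|_{\mifs}=\int_{\rdd}\sup_{c\in\rdd}|V_\Phi\sigma(c,\zeta)|\,v_s(\zeta)\,d\zeta
\]
are finite. Here $0\neq\Phi\in\cS(\rdd)$, and the spaces do not depend on the windows.

\subsection{Pseudodifferential operators}
The Weyl operator with symbol $\sigma\in\cS'(\rdd)$ is defined by $\la\sigma^wf,\varphi\ra=\la\sigma,W(\varphi,f)\ra$, where
\[
W(\varphi,f)(x,\eta)=\int_{\rd}\varphi(x+\tfrac\tau2)\,\overline{f(x-\tfrac\tau2)}\,e^{-2\pi i\tau\eta}\,d\tau .
\]
By the Schwartz kernel theorem, every continuous operator $\cS\to\cS'$ has a Weyl symbol. We take $\Phi=W(g,g)$ in the norm of $\mifs$. The next lemma is due to Gr\"ochenig \cite{Gro06}; we include the proof.

\begin{lemma}\label{envelope}
For $\sigma\in\cS'(\rdd)$ let $h_\sigma(y)=\sup_z|\la\sigma^wg_z,g_{z+y}\ra|$. Then
\[
\|h_\sigma\|_{L^1_{v_s}}=\|\sigma\|_{\mifs}.
\]
If this quantity is finite, then $\sigma^w$ is bounded on $L^2(\rd)$.
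\end{lemma}

\begin{proof}
Let $c=(w+z)/2=(c_1,c_2)$ and $y=w-z=(y_1,y_2)$. Up to a constant of modulus one, $g_w(x+\frac\tau2)\overline{g_z(x-\frac\tau2)}$ equals
\[
e^{2\pi i(y_2x+c_2\tau)}\,g\big(x-c_1+\tfrac{\tau-y_1}2\big)\,\overline{g\big(x-c_1-\tfrac{\tau-y_1}2\big)} .
\]
Substituting $\tau\mapsto\tau+y_1$, we find that $W(g_w,g_z)(x,\eta)$ equals $e^{2\pi i(y_2x-y_1\eta)}\Phi((x,\eta)-c)$, again up to such a constant. Hence $h_\sigma(y)=\sup_c|V_\Phi\sigma(c,-Jy)|$. Since $J$ is orthogonal, the norm identity follows. For $f,\varphi\in\cS$, \eqref{inv} and Young's inequality give
\[
|\la\sigma^wf,\varphi\ra|\le\int_{\rdd}(h_\sigma*|V_gf|)\,|V_g\varphi|\le\|h_\sigma\|_1\|f\|_2\|\varphi\|_2 .\qedhere
\]
\end{proof}

\subsection{Metaplectic operators and the propagator}
Two classical facts give a meaning to Theorem~\ref{main}. First, $a^w$ is essentially self-adjoint on $\cS(\rd)$, and $\mu(\A_t)=e^{ita^w}$ is a metaplectic operator over $\A_t$, that is, $\mu(\A_t)\rho(z)\mu(\A_t)^{-1}=\rho(\A_tz)$; see \cite[Chapter 4]{Fol} and \cite[Chapter 15]{dG11}. The intertwining relation serves only to name the first factor in (ii).

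Second, $\sigma^w$ is bounded on $L^2$, so $iH$, with the domain of the self-adjoint operator $a^w$, generates a strongly continuous group $e^{itH}$ on $L^2$ \cite[Section III.1]{EN}. For $f\in\cS$, the function $u(t)=e^{itH}f$ stays in that domain, is $C^1$ with values in $L^2$, and solves $\dot u=iHu$.

\section{A pointwise estimate for the propagator}

We begin with the equation satisfied by a packet of fixed shape. Set $\gamma=a^wg\in\cS(\rd)$.

\begin{lemma}\label{packet}
If $w_t=\A_tw$, then $\frac{d}{dt}g_{w_t}=ia^wg_{w_t}-i\rho(w_t)\gamma$.
\end{lemma}

\begin{proof}
Let $Z=(\tau,\frac1{2\pi i}\nabla_\tau)$, so that $a^w=\frac12Z\cdot QZ$. From $Z\rho(w)=\rho(w)(Z+w)$ we get
\[
a^wg_w-\rho(w)\gamma=\rho(w)\,\big(Qw\cdot(Z+\tfrac12w)\big)g .
\]
On the other hand, differentiating the formula that defines $\rho$ gives
\[
\tfrac d{dt}\,g_{w_t}=i\rho(w_t)\,\big({-2\pi J\dot w_t}\cdot(Z+\tfrac12w_t)\big)g ,
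\]
and $-2\pi J\dot w_t=Qw_t$ by \eqref{flow}.
\end{proof}

Next we construct the majorant. By Lemma~\ref{envelope}, the function
\begin{equation}\label{h}
h=h_\sigma+|V_\gamma g|
\end{equation}
belongs to $L^1_{v_s}$. Put $h_t=h\circ\A_t$. The map $t\mapsto h_t$ is continuous in $L^1_{v_s}$. Indeed, this is clear for a continuous function with compact support, and it extends by density because $\|F\circ\A_t\|_{L^1_{v_s}}\le\|\A_{-t}\|^s\|F\|_{L^1_{v_s}}$. For $t\ge0$ define
\begin{equation}\label{E}
q_t=\int_0^th_r\,dr,\qquad E_t=\exp_*(q_t)=\delta+\sum_{n\ge1}\frac{q_t^{*n}}{n!} .
\end{equation}
This is the exponential of a $C^1$ curve in the commutative Banach algebra $\mathbb{C}\delta\oplus L^1_{v_s}$ under convolution. Therefore $\dot E_t=h_t*E_t$ and $E_0=\delta$.

\begin{lemma}[Comparison principle]\label{comparison}
Let $F_t(w)$ be real-valued, continuous and bounded on $[0,T]\times\rdd$. If
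\begin{equation}\label{sub}
F_t\le F_0+\int_0^th_r*F_r\,dr,\qquad 0\le t\le T,
\end{equation}
then $F_t\le E_t*F_0$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
The bounded continuous function $G_t=E_t*F_0$ satisfies \eqref{sub} with equality, so $F_t-G_t\le\int_0^th_r*(F_r-G_r)\,dr$. Let $D(t)=\sup_w(F_t(w)-G_t(w))_+$, which is bounded and lower semicontinuous. Since $h_r\ge0$ and $\|h_r\|_1=\|h\|_1$, we have $D(t)\le\|h\|_1\int_0^tD(r)\,dr$. By Gronwall's lemma, $D=0$.
\end{proof}

\begin{proposition}\label{key}
For $t\ge0$ the function $K_t=E_t*|V_gg|\in L^1_{v_s}(\rdd)$ satisfies
\begin{equation}\label{K}
|\la e^{itH}g_z,g_{\A_tw}\ra|\le K_t(w-z),\qquad w,z\in\rdd .
\end{equation}
\end{proposition}

\begin{proof}
Fix $z$, and let $u(t)=e^{itH}g_z$, $w_t=\A_tw$ and $F_t(w)=|\la u(t),g_{w_t}\ra|$. The function $F$ is continuous, and $F_t\le\|u(t)\|_2$. By Lemma~\ref{packet} and the symmetry of $a^w$, the terms $i\la a^wu,g_{w_t}\ra$ and $-i\la u,a^wg_{w_t}\ra$ cancel in the derivative, leaving
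\[
\frac d{dt}\la u(t),g_{w_t}\ra=i\la\sigma^wu(t),g_{w_t}\ra+i\la u(t),\rho(w_t)\gamma\ra .
\]
Expand $u(t)$ on the right by \eqref{inv}. By the definition of $h_\sigma$ and by \eqref{cov},
\[
\Big|\frac d{dt}\la u(t),g_{w_t}\ra\Big|\le\int_{\rdd}h(\A_tw-y)\,|V_gu(t)(y)|\,dy=(h_t*F_t)(w).
\]
In the last step we substituted $y\mapsto\A_ty$, which has Jacobian one. Integration in time gives \eqref{sub}. Since $F_0(w)=|V_gg(w-z)|$, Lemma~\ref{comparison} yields \eqref{K}.
\end{proof}

\section{Application to Schr\"odinger equations}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $(a,\sigma)$ by $(-a,-\sigma)$ reverses both the group and the flow, so we may assume $t\ge0$.

\emph{Step 1: Decay of the matrix.} By \eqref{K},
\[
|\la e^{itH}g_z,g_w\ra|\le(K_t\circ\A_t^{-1})(w-\A_tz),
\]
and $K_t\circ\A_t^{-1}\in L^1_{v_s}$. The window was arbitrary up to normalization, so (i) is proved.

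\emph{Step 2: Factorization.} Let $b_t\in\cS'(\rdd)$ be the Weyl symbol of the bounded operator $e^{-ita^w}e^{itH}$, so that $e^{itH}=\mu(\A_t)b_t^w$. Let $K_t^0$ be the majorant of Proposition~\ref{key} for the potential $\sigma=0$. Parseval's formula in \eqref{inv}, with the substitution $y\mapsto\A_ty$, and \eqref{K} give
\begin{align*}
|\la b_t^wg_z,g_w\ra|&=|\la e^{itH}g_z,e^{ita^w}g_w\ra|\\
&\le\int_{\rdd}K_t(y-z)\,K_t^0(y-w)\,dy=(K_t*\check K^0_t)(w-z).
\end{align*}
By Lemma~\ref{envelope}, $\|b_t\|_{\mifs}\le\|K_t\|_{L^1_{v_s}}\|K^0_t\|_{L^1_{v_s}}<\infty$. This is (ii).

\emph{Step 3: Modulation spaces.} Let $f\in M^p_m$ and $G=K_t*|V_gf|$. By Young's inequality, $\|mG\|_p\le C\|K_t\|_{L^1_{v_s}}\|f\|_{M^p_m}$. The propagator is extended by duality, as usual:
\begin{equation}\label{ext}
\la e^{itH}f,\varphi\ra=\int_{\rdd}V_gf(z)\,\la e^{itH}g_z,\varphi\ra\,dz,\qquad\varphi\in\cS(\rd).
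\end{equation}
By \eqref{inv} and \eqref{K}, the integral of the absolute value is at most $\int G(y)|V_g\varphi(\A_ty)|\,dy$. As $1/m\le C'v_s$, H\"older's inequality bounds this by a Schwartz seminorm of $\varphi$. Thus \eqref{ext} defines a tempered distribution, and by \eqref{inv} it agrees with the original $e^{itH}f$ when $f\in L^2$. Taking $\varphi=g_{\A_tw}$ in \eqref{ext} and using \eqref{K}, we obtain
\[
|V_g(e^{itH}f)(\A_tw)|\le G(w).
\]
Hence $\|e^{itH}f\|_{M^p_{m\circ\A_t^{-1}}}\le\|mG\|_p$, which proves (iii).
\end{proof}

\begin{remark}\rm
As observed in \cite{CGNR}, the curve $t\mapsto\sigma\circ\A_t$ need not be continuous in $\mifs$, so the integrals in the Dyson--Phillips series require a weak interpretation and a measurability argument. This difficulty does not arise above. The flow acts only on the fixed function $h$, and $t\mapsto h\circ\A_t$ is continuous in norm.
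\end{remark}

\begin{remark}\rm
The constants are explicit. For instance $\|q_t\|_1=t\|h\|_1$, so Step~2 gives, for all $t\in\R$,
\[
\|b_t\|_{M^{\infty,1}}\le\|V_gg\|_1^2\,\exp\Big(|t|\big(\|\sigma\|_{M^{\infty,1}}+2\|V_\gamma g\|_1\big)\Big).
\]
The term $\|V_\gamma g\|_1$ is the cost of keeping the window fixed. The bound is not sharp, since $b_t=1$ when $\sigma=0$.
\end{remark}

\end{document}
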